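# Exact inversion of the carbon ELNES of nanotubes of any chirality: core-hole, shake-up and momentum transfer orientation effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how to recover the ground-state local density of states (LDOS) of a nanotube from its energy loss near-edge structure (ELNES). The core-hole is isolated and is treated dynamically, to all orders in its strength and in the shake-up, within the Mahan–Nozières–De Dominicis model. For a contact core-hole, the K-edge and the C 1s photoemission line determine both the unoccupied and the occupied LDOS through linear equations, with no loss of energy resolution. An explicit error bound is proved, and its quadratic growth with the inverse resolution is shown to be optimal. In a one-orbital tube the two spectra also fix the core-hole strength, the occupation and every unoccupied Van Hove energy. These energies are zeros of a reconstructed spectrum. For a core-hole acting on several orbitals, the orientation resolved ELNES and the occupied LDOS determine the unoccupied LDOS matrix, including its curvature-induced π–σ mixing.

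## 1. Introduction

The density of states of a single-wall carbon nanotube carries Van Hove singularities (VHS) whose energies depend on the chirality, and many attempts have been made to read them from the carbon K-edge. Knupfer et al. [1] saw none and held the core-hole responsible. Titantah, Jorissen and Lamoen [2] calculated the ELNES of small armchair and zigzag tubes with a static core-hole in a supercell. They concluded that the core-hole is indispensable, that the ELNES is proportional to the p-projected LDOS of the excited atom, and that the VHS should be visible at sufficient resolution.

Fine structure was later resolved by X-ray absorption [3] and on individual tubes [4], and was assigned to the VHS. Wessely et al. [5] included the dynamics of the core-hole through the theory of Mahan, Nozières and De Dominicis (MND) [6,7]. Recently Unzog et al. [8] reproduced the measured edges by final-state and Bethe–Salpeter calculations and found that the peaks rarely coincide with the VHS. The ground-state LDOS therefore cannot simply be read off the edge.

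These calculations go from an assumed ground state to a spectrum. The tools available for the opposite direction are approximate. The static contact model [9,10] can be inverted algebraically, but omits shake-up. Convolution models [11] attach shake-up to a one-particle spectrum that still contains the core-hole. Takahara et al. [12] predict the ground-state LDOS of silicon structures by machine learning on calculated edges. We know of no exact inversion of the many-body problem.

We give such an inversion here. It replaces the proportionality of Ref. [2], which concerns the excited atom with a static core-hole, by a one-to-one relation with the ground state. It applies to any chirality, doping and temperature. All results are analytical and are statements about the MND model.

The method adapts Krein's correspondence between convolution kernels and Dirac-type systems [13], and the layer-stripping methods of inverse scattering [14]. Integrable structure in the forward Fermi-edge problem is also known [15]. What is new is the reconstruction from measurable spectra, its error bounds and its consequences for nanotubes.

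Section 2 sets out the model and its equations of motion. Section 3 derives a comparison identity. The results are stated and proved in section 4 and summarised in section 5.

## 2. Theoretical framework

### 2.1 The model and the local density of states

We set ħ = 1. Let $h$ be a bounded, real one-electron Hamiltonian, for example a tight-binding Hamiltonian of an infinite curved tube with s and p orbitals. Its states are filled according to the Fermi function $f(h)$. The core-hole acts on $r$ real orthonormal orbitals $w_a$, with annihilation operators $c_a$. For each of the two independent spin directions, the Hamiltonians before and after excitation are the second quantised form $H_0$ of $h$ and

$$H_1=H_0-V,\qquad V=\sum_{a,b=1}^r U_{ab}\,c_a^\dagger c_b ,$$

where $U$ is real and symmetric. The *contact core-hole* is the case $r=1$, $U>0$, with $w$ the π orbital of the excited atom. We then write $n=\langle c^\dagger c\rangle$ and assume $0<n<1$ unless stated otherwise.

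The unoccupied and occupied LDOS matrices of the unexcited tube are

$$\rho^+_{ab}(E)=\langle w_a|(1-f)\,\delta(E-h)|w_b\rangle,\qquad \rho^-_{ab}(E)=\langle w_a|f\,\delta(E-h)|w_b\rangle .$$

We use their transforms

$$g(s)=\int\rho^+(E)e^{-iEs}dE,\qquad k(s)=\int\rho^-(E)e^{iEs}dE .$$

These matrices are symmetric and have norm at most 1 for real $s$. They are entire functions of $s$ because $h$ is bounded.

### 2.2 Energy loss and photoemission spectra

Let $A(t)=e^{iH_0t}Ae^{-iH_0t}$ and $S(t)=e^{iH_0t}e^{-iH_1t}$. Define

$$D(t)=\langle S(t)\rangle,\qquad L_{ab}(t)=\frac{\langle c_a(t)S(t)c_b^\dagger\rangle}{D(t)},\qquad M_{ab}(t)=\frac{\langle c_a^\dagger(t)S(t)c_b\rangle}{D(t)},\qquad N=UMU .$$

The matrices $L$ and $M$ are symmetric. This follows by transposing the traces that define them, since $H_0$, $H_1$ and the density matrix are real and the density matrix commutes with $H_0$.

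By the golden rule [7], the Fourier transforms of the 1s photoemission line and of the absorption matrix are, for $t\ge0$,

$$X(t)=D(t)^2,\qquad Y(t)=D(t)^2L(t). \tag{1}$$

The square accounts for spin. The measured transforms contain normalisation constants and a common factor $e^{-iE_ct-\Gamma t}$, due to the core-level energy and lifetime.

In the dipole approximation, the dynamic form factor at momentum transfer $\mathbf Q$ is proportional to the spectrum of $\sum Q_aQ_bY_{ab}$, summed over the three 2p orbitals. We take the radial matrix element to be constant, in line with the weak energy dependence found in Ref. [2].

### 2.3 Equations of motion

Suppose that $|D(t)|\ge d>0$ on $[0,T]$. For $0\le t\le T$ and $s\ge t$, put

$$u_{ab}(t,s)=\frac{\langle c_a(s)S(t)c_b^\dagger\rangle}{D(t)},\qquad v_{ab}(t,s)=\frac{\langle c_a(s)c_b^\dagger(t)S(t)\rangle}{D(t)} .$$

Define $\bar u,\bar v$ in the same way with $c$ and $c^\dagger$ interchanged. Since $S$ is unitary and the orbitals are orthonormal,

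$$\|u\|,\ \|v\|,\ \|\bar u\|,\ \|\bar v\|\le 1/d . \tag{2}$$

The boundary values are

$$u(0,s)=v(0,s)=g(s),\quad u(t,t)=L(t),\quad \bar u(0,s)=\bar v(0,s)=k(s),\quad \bar u(t,t)=M(t). \tag{3}$$

We use the generalised Wick theorem [16]. Let $[\cdots]$ denote the expectation of a product of field operators, with $S$ inserted at a fixed position, divided by $D$. Then

$$[1234]=[12][34]-[13][24]+[14][23],$$

where each field keeps its position relative to $S$. This finite-system identity extends to the infinite tube. Indeed, the Dyson series converge uniformly for bounded times and involve only $g$ and $k$, which are locally uniform limits of those of finite systems.

Since $S'=iV(t)S$, differentiating $u$ with respect to $t$ inserts $iV(t)$ to the left of $S$. The contraction of $V$ with itself cancels the derivative of $1/D$. The one remaining contraction is $ivUL$.

For $v$, stationarity gives

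$$Dv_{ab}=\langle c_a(s-t)\,c_b^\dagger\, e^{-iH_1t}e^{iH_0t}\rangle .$$

Differentiating at fixed $s-t$ and shifting the times back inserts $iV(0)$ to the right of $S$. The remaining contraction is now the crossed one, $-iuUM$. Hence

$$\partial_tu=i\,vUL(t),\qquad(\partial_t+\partial_s)v=-i\,uUM(t). \tag{4}$$

Interchanging $c$ and $c^\dagger$ changes $V$ into $\operatorname{tr}U-V$, and the constant cancels in the ratios. Therefore

$$\partial_t\bar u=-i\,\bar vUM(t),\qquad(\partial_t+\partial_s)\bar v=i\,\bar uUL(t). \tag{5}$$

Finally, $D'/D=i[V(t)S]=i[SV(0)]$. Differentiating the last form and applying Wick's theorem once more gives

$$D'=iD\operatorname{tr}\big(U\bar v(t,t)\big),\qquad(\ln D)''=-\operatorname{tr}(LN). \tag{6}$$

The second relation is a Toda-type identity of the kind familiar for free fermions.

## 3. Calculational details

Let $z=E+i\eta$ with $\eta>0$, and let a hat denote the transform $\hat a=\int_0^\infty a(\sigma)e^{iz\sigma}d\sigma$. The matrix $\pi^{-1}\operatorname{Re}\hat g$ is $\rho^+$ broadened by a Lorentzian of half-width $\eta$.

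Write $u_t(\sigma)=u(t,t+\sigma)$ and $v_t(\sigma)=v(t,t+\sigma)$, and set

$$x(t)=\hat u_t,\qquad y(t)=1-i\hat v_tU .$$

Transforming Eq. (4) and integrating by parts, with $u_t(0)=L(t)$, gives

$$x'=-izx-yL,\qquad y'=-xN,\qquad x(0)=\hat g,\quad y(0)=1-i\hat gU . \tag{7}$$

Let $(\xi,\zeta)$ be any solution of these differential equations with other continuous symmetric coefficients $\tilde L,\tilde N$. Write $\Delta L=L-\tilde L$, and similarly for other differences. The Wronskian $W=x\zeta^{\mathsf T}-y\xi^{\mathsf T}$ obeys

$$W'=-izW-y\,\Delta L\,\zeta^{\mathsf T}+x\,\Delta N\,\xi^{\mathsf T}.$$

Integration yields the comparison identity

$$W(0)=e^{izT}W(T)+\int_0^Te^{izt}\big(y\,\Delta L\,\zeta^{\mathsf T}-x\,\Delta N\,\xi^{\mathsf T}\big)dt . \tag{8}$$

Below, $\varepsilon_L$ denotes the maximum of $\|\Delta L\|$ on $[0,T]$, and likewise for other quantities.

## 4. Results and discussion

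### 4.1 The ground-state LDOS from the spectra

**Result 1.** *Let $D\ne0$ on $[0,T]$. On the triangle $0\le t\le s\le T$, the linear equations*

$$\begin{aligned}u(t,s)&=L(s)-i\int_t^s v(t',s)\,UL(t')\,dt',\\ v(t,s)&=u(0,s-t)-i\int_0^t u(t',s-t+t')\,UM(t')\,dt'\end{aligned} \tag{9}$$

*have exactly one continuous solution. Iteration converges to it for every $U$, and $g(s)=u(0,s)$. Replacing $(L,M,U)$ by $(M,L,-U)$ gives $k(s)$. For a contact core-hole, both coefficients follow from the two spectra:*

$$L=\frac YX,\qquad U^2M=\frac qL,\qquad q=-\tfrac12(\ln X)'' . \tag{10}$$

*Proof.* Integrating Eq. (4) along its characteristics and using Eq. (3) shows that the physical $u,v$ satisfy Eq. (9).

Let $K>0$ bound $\|UL\|$ and $\|UM\|$ on $[0,T]$, and use the norm $\sup e^{-2K(2s-t)}\|\cdot\|$. In the first integral of Eq. (9), $2s-t$ is lowered by $t'-t$. In the second it is lowered by $t-t'$. Each integral operator therefore has norm at most $1/2$. The map $u\mapsto u(0,s-t)$ has norm at most 1. The cycle $u\to v\to u$ thus contracts by the factor $\frac12(1+\frac12)=\frac34$, which proves uniqueness and convergence.

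The statement for $k$ follows in the same way from Eq. (5). Equation (10) follows from Eqs. (1) and (6). Since $L$ is analytic and $L(0)=1-n\ne0$, its zeros are isolated, and $M$ is fixed there by continuity. ∎

The factor $e^{-iE_ct-\Gamma t}$ drops out of Eq. (10), so neither the core-level energy nor its lifetime is needed. Moreover,

$$L(0)=1-n,\qquad q(0)=U^2n(1-n). \tag{11}$$

A known occupation, such as $n=\frac12$ for a neutral π band, therefore fixes both the normalisation and $U$.

Uniqueness requires no hypothesis on $D$. Since $D(0)=1$, Result 1 always applies on a short interval, and this determines the entire functions $g$ and $k$. The lower bound on $|D|$ is needed only for the construction and the error estimates on longer intervals.

The inversion also preserves resolution. Spectra convolved with the kernel

$$\Phi_T(E)=\frac{1-\cos ET}{\pi TE^2},$$

whose full width at half maximum is about $5.6/T$, determine $X$ and $Y$ on $[0,T)$. Result 1 then gives exactly

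$$(\Phi_T*\rho^+)(E)=\frac1\pi\operatorname{Re}\int_0^T\Big(1-\frac sT\Big)g(s)e^{iEs}ds ,$$

which is the ground-state LDOS convolved with the same kernel.

### 4.2 Effects of errors in the spectra

**Result 2.** *Consider two systems, the second marked by a tilde, with $|D|,|\tilde D|\ge d$ on $[0,T]$. Put $\kappa=\max(\|U\|,\|\tilde U\|)/d$. For $0\le s\le T$,*

$$\|\Delta g(s)\|\le\Big(1+2\kappa s+\frac{\kappa^2s^2}2\Big)\varepsilon_L+\frac{s^2}{2d^2}\,\varepsilon_N+s\,\|\Delta U\| . \tag{12}$$

*The term $\kappa^2s^2\varepsilon_L/2$ cannot be reduced by more than a factor of two.*

*Proof.* Take $(\xi,\zeta)=(\tilde x,\tilde y)$ in Eq. (8). By Eq. (7),

$$W(0)=\Delta\hat g+i\hat g\,\Delta U\,\hat{\tilde g}.$$

Every term of Eq. (8) is then the Laplace transform of a function of $s$. The term $e^{izT}W(T)$ corresponds to a function that vanishes for $s<T$. For $s<T$ we obtain

$$\begin{aligned}\Delta g(s)={}&\Delta L(s)-i\,(g\,\Delta U*\tilde g)(s)-i\int_0^s\big(v_tU\Delta L(t)+\Delta L(t)\tilde U\tilde v_t^{\mathsf T}\big)(s-t)\,dt\\&-\int_0^s\big(v_tU\Delta L(t)\tilde U*\tilde v_t^{\mathsf T}+u_t\Delta N(t)*\tilde u_t^{\mathsf T}\big)(s-t)\,dt ,\end{aligned}$$

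where $*$ denotes convolution in $\sigma$. By Eq. (2), a convolution evaluated at $s-t$ contributes at most $(s-t)/d^2$ times the norm of its middle factor. Integrating over $t$ gives Eq. (12), which extends to $s=T$ by continuity.

For optimality, take $r=1$ and no occupied states, so that $D=1$ and $N=0$. A single level at zero energy has $g=1$ and $L=e^{iUt}$. Compare it with

$$\tilde h=U\begin{pmatrix}-p&\sqrt{p(1-p)}\\ \sqrt{p(1-p)}&p\end{pmatrix},\qquad w=\begin{pmatrix}\sqrt{1-p}\\ \sqrt p\end{pmatrix},\qquad 0<p<1 .$$

Here $\tilde h-Uww^{\mathsf T}=\operatorname{diag}(-U,0)$. Hence $\tilde L=(1-p)e^{iUt}+p$ and $\varepsilon_L\le2p$. On the other hand, $\tilde h^2=U^2p$ gives $\operatorname{Re}\tilde g(s)=\cos(U\sqrt p\,s)$. As $p\to0$, the lower limit of $|\Delta g(s)|/\varepsilon_L$ is at least $U^2s^2/4$. ∎

The constants are observable. One has $|D|^2=|X|$, and for a contact core-hole the relation $q=LN$ gives

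$$\varepsilon_N\le\frac{\varepsilon_q+\tilde U^2\varepsilon_L/d}{\min_{[0,T]}|L|}.$$

Errors in $L$ and $q$ are thus amplified only by a power of $T$ whenever $|D|$ and $|L|$ are bounded below by inverse powers of time. Power-law decay is the usual long-time behaviour in the MND theory of metals [7].

Noisy data $\tilde L,\tilde N$ need not belong to any physical system, but Eq. (8) still gives a certified reconstruction. Integrate

$$\xi'=-iz\xi-\zeta\tilde L,\qquad\zeta'=-\xi\tilde N$$

backwards from $\xi(T)=0$, $\zeta(T)=1$, and put $\Lambda=\zeta(0)+i\xi(0)U$. Then $W(T)=x(T)$ and $W(0)=(\Lambda\hat g-\xi(0))^{\mathsf T}$. Equation (2) gives $\|x\|\le1/(d\eta)$ and $\|y\|\le1+\|U\|/(d\eta)$. Whenever $\Lambda$ is invertible, it follows that

$$\|\hat g-\Lambda^{-1}\xi(0)\|\le\frac{\|\Lambda^{-1}\|}{d\eta}\Big\{e^{-\eta T}+\int_0^Te^{-\eta t}\big((d\eta+\|U\|)\,\varepsilon_L\|\zeta\|+\varepsilon_N\|\xi\|\big)dt\Big\}. \tag{13}$$

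One linear differential equation per energy therefore gives the broadened LDOS together with an error bar.

### 4.3 Van Hove singularities

Consider a tube of any chirality at zero temperature, with one orbital per atom, equivalent atoms and a contact core-hole. The hoppings have finite range and may include curvature corrections. We assume that the unoccupied bands are not all flat. A VHS is a critical value of a band.

Define

$$G(z)=\int\frac{\rho^+(E')}{z-E'}\,dE'=-i\hat g,\qquad R(z)=\frac{G(z)}{(1-n)\,(1+UG(z))}.$$

The function $-\pi^{-1}\operatorname{Im}R$ is the normalised K-edge in the ladder (Bethe–Salpeter) approximation.

**Result 3.** *The K-edge and the photoemission line, on a common energy scale but in arbitrary intensity units, determine $R$, $U$, $n$ and $\rho^\pm$. The VHS above the Fermi level $E_F$ are exactly the energies $E>E_F$ at which*

$$R(E+i0)=\frac1{U(1-n)} . \tag{14}$$

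*Inside the unoccupied bands, $\operatorname{Im}R(E+i0)$ vanishes at these energies and nowhere else.*

*Proof.* Suppose two tubes have the same spectra up to normalisation. By Eq. (10), $\tilde L=\lambda L$ and $\tilde N=N/\lambda$ on a short interval $[0,T]$, with $\lambda=(1-\tilde n)/(1-n)$.

The pairs $(\lambda x,y)$ and $(\tilde x,\tilde y)$ then solve the same equation, so their Wronskian satisfies $W(0)=e^{izT}W(T)$. Now $W(0)$ is the transform of the entire function

$$\lambda g-\tilde g+i(U-\lambda\tilde U)\,g*\tilde g .$$

This function must vanish on $[0,T)$, and hence everywhere. Thus $\lambda x(0)/y(0)=\tilde x(0)/\tilde y(0)$, which by Eq. (7) says that $R=\tilde R$.

Let the unit cell contain $N_c$ atoms. For $E>E_F$,

$$\rho^+(E)=\frac1{2\pi N_c}\sum_\nu\int_{-\pi}^{\pi}\delta\big(E-\epsilon_\nu(\theta)\big)\,d\theta .$$

By Rellich's theorem, the bands $\epsilon_\nu$ can be chosen real analytic in the Bloch phase $\theta$.

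At a critical value $E$, the interval $[E-\eta,E+\eta]$ carries weight at least $c\sqrt\eta$ for small $\eta$, with $c>0$. Hence $-\operatorname{Im}G(E+i\eta)\ge c/(2\sqrt\eta)$, which diverges as $\eta\to0$. This gives Eq. (14).

At any other $E>E_F$, the density $\rho^+$ is analytic, so $G(E+i0)$ is finite and Eq. (14) fails. If this $E$ lies in a band, then

$$\operatorname{Im}R=-\frac{\pi\rho^+}{(1-n)\,|1+UG|^2}\ne0 .$$

It follows that the supremum $E_*$ of the energies at which $R(E+i0)$ is finite and non-real is the top of the highest dispersive band. This is a VHS. Equations (11) and (14) then give

$$\frac n{1-n}=q(0)R(E_*)^2,\qquad U=\frac1{(1-n)R(E_*)} .$$

Result 1 now supplies $\rho^\pm$. ∎

Equation (14) is also a test of the model, since $R$ must take the same real value at every unoccupied VHS.

The divergence argument applies equally to the static final-state spectrum, with $G$ replaced by the Green function of all states. For an isolated contact core-hole, that spectrum too vanishes at each VHS. This is an instance of the known suppression of one-dimensional band edges by an attractive centre [9,17], and is qualitatively consistent with the misalignment found in Ref. [8].

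A supercell repeats the core-hole periodically and so creates new bands with their own VHS. The spikes in Ref. [2] therefore do not establish that the ground-state VHS survive as peaks. Result 3 shows that their energies are nevertheless encoded exactly in the many-body spectra.

### 4.4 Orientation resolved ELNES and π–σ hybridisation

For a core-hole acting on several orbitals, photoemission gives only the trace in Eq. (6). It may also be unavailable for an individual tube. Information on the occupied states can replace it. In this subsection $r$ is arbitrary, and $U$, $E_c$, $\Gamma$ and the normalisation of $Y$ are known.

**Result 4.** *(a) If $|D|\ge d$ on $[0,T]$, then $Y$ and $k$ on $[0,T]$ determine $g$ there. For two such systems,*

$$\varepsilon_g\le Ce^{CT}(\varepsilon_Y+\varepsilon_k),$$

*where $C$ depends only on $r$, $\|U\|$ and $d$.*

*(b) Let $\Pi$ project on the measured orbitals. Suppose that prior information restricts two candidate ground states so that $\|\Delta g(s)\|$ and $\|\Delta k(s)\|$ never exceed $\|\Pi\,\Delta g(s)\,\Pi\|$. If their spectra $\Pi Y\Pi$ agree, then so do their LDOS matrices.*

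*Proof.* (a) Equations (3), (5) and (6) form the closed initial value problem

$$\begin{aligned}\bar u(t,s)&=k(s)-i\int_0^t\bar v(t',s)\,U\,\bar u(t',t')\,dt',\\ \bar v(t,s)&=k(s-t)+i\int_0^t\bar u(t',s-t+t')\,U\,\frac{Y(t')}{D(t')^2}\,dt',\\ D(t)&=1+i\int_0^tD(t')\operatorname{tr}\big(U\bar v(t',t')\big)\,dt' .\end{aligned}$$

The integrands are Lipschitz functions on the set defined by Eq. (2), $d\le|D|\le1$ and $\|Y\|\le1$.

Let $\delta(t)$ be the largest of $|\Delta D(t)|$, $\|\Delta\bar u(t,s)\|$ and $\|\Delta\bar v(t,s)\|$ over $t\le s\le T$. Then

$$\delta(t)\le\varepsilon_k+C\int_0^t(\delta+\varepsilon_Y)\,dt' .$$

Gronwall's inequality gives $\delta(t)\le(\varepsilon_k+\varepsilon_Y)e^{Ct}$. This controls $L=Y/D^2$ and $M=\bar u(t,t)$. Result 2 then gives the bound on $g$, after enlarging $C$, and Result 1 constructs $g$.

(b) Choose $\tau$ so small that $|D|,|\tilde D|\ge\frac12$ on $[0,\tau]$, and let $m$ be the maximum of $\|\Pi\Delta g\Pi\|$ there. Regard Eqs. (4), (5) and the first of Eqs. (6) as one initial value problem. Its initial data are $(g,k,1)$, and its coefficients are $L=u(t,t)$ and $M=\bar u(t,t)$.

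The same Gronwall argument bounds all differences by a constant times $m$, uniformly for small $\tau$. From

$$L(t)=g(t)+i\int_0^tv(t',t)\,UL(t')\,dt'$$

and the integral equation for $D$, we get $\Delta L=\Delta g+O(\tau m)$ and $\Delta D=O(\tau m)$. Since $D=1+O(\tau)$, it follows that $\Delta Y=\Delta g+O(\tau m)$.

The hypothesis $\Pi\Delta Y\Pi=0$ now implies $m\le C\tau m$. Hence $m=0$ for small $\tau$. Both $\Delta g$ and $\Delta k$ then vanish on an interval, and by analyticity they vanish everywhere. ∎

Take the three orbitals to be the radial, perimetral and axial 2p orbitals of Ref. [2]. On a fixed part of the tube wall, six suitable directions of $\mathbf Q$ give the symmetric matrix $Y$. Part (a) then returns the three unoccupied ground-state projections and their cross terms. The π–σ overlap can thus be assessed free of core-hole distortion.

Part (b) covers two further cases:

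- The core-hole also acts on the 2s orbital or on neighbouring atoms, and $k$ and the unmeasured entries of $g$ are known.
- The tube is neutral and described by the nearest-neighbour π model with a contact core-hole. Electron–hole symmetry gives $k=g$, so for known $U$ the K-edge alone determines the LDOS.

Some additional information is always needed in general. To see this, take one filled and one empty level, both overlapping $w$. Absorption fills both levels of one spin, while shake-up of the other spin produces two lines. Now take an empty two-level system whose final-state Hamiltonian has those two lines as its spectral measure at $w$. It has the same $U$ and the same normalised edge, but two unoccupied levels instead of one.

## 5. Conclusions

We have inverted the many-body carbon K-edge of nanotubes of arbitrary chirality. For a contact core-hole, the edge and the photoemission line give the ground-state LDOS by linear equations, at the resolution of the data and with an error bound of optimal order in time. In a one-orbital tube they also give the core-hole strength, the occupation and all unoccupied Van Hove energies. With the occupied LDOS as input, orientation resolved ELNES gives the unoccupied LDOS matrix of a curved tube. For this last case our error bound is exponential rather than polynomial.

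The results are exact within the MND model, which assumes independent valence electrons and a core-hole potential on finitely many orbitals. The Coulomb tail in semiconducting tubes is not covered. Independent loss channels common to both spectra cancel from $L$, but would have to be removed from $X$ before forming $q$. The procedure has not yet been applied to measured or simulated spectra.
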